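\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
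\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Existence of semistable sheaves in polynomial time]{Existence of semistable sheaves on Hirzebruch and del Pezzo surfaces in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an ample divisor on a Hirzebruch surface. Coskun and Huizenga decide whether the moduli space $M_H(r,c_1,c_2)$ is nonempty by an inductive search through characters of smaller rank, and they obtain the sharp Bogomolov function $\delta_H$ as a limit. We decide nonemptiness by applying $O(\log r)$ explicit mutations to lists of at most four Chern characters. The running time is polynomial in the number of digits of the input. The algorithm applies to every polarized del Pezzo surface, and to every birationally ruled surface with $(2K+F)\cdot H<0$, and it is also polynomial in the Picard number.

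We then prove that $\delta_H$ takes rational values, bound their denominators, and compute them exactly in polynomial time. This holds on Hirzebruch surfaces, and on their blowups when $(K+F)\cdot H<0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,H)$ be a polarized smooth complex projective surface with canonical class $K$, and let $\bv$ be a Chern character of rank $r>0$, total slope $\nu$ and discriminant $\Delta$. The first question about the moduli space $M_H(\bv)$ of Gieseker semistable sheaves is whether it has any points. Dr\'ezet and Le Potier \cite{DLP} answered it on $\PP^2$ in terms of exceptional bundles. Criteria of the same kind were obtained by Rudakov \cite{Rudakov} for the quadric and by Levine and Zhang \cite{LZ} for del Pezzo surfaces of degree at least $3$, both with $H=-K$. Zhao \cite{Zhao} treated general blowups of $\PP^2$ with $H$ close to the class of a line.

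For other polarizations exceptional bundles do not suffice. Coskun and Huizenga \cite{CH} discovered this on the Hirzebruch surfaces $\FF_e$, where they gave an algorithm that decides nonemptiness for every $H$ \cite[Theorem 1.7]{CH}. Their algorithm searches the characters of all smaller ranks for the factors of the generic Harder-Narasimhan filtration, so it takes time exponential in the number of digits of $r$. In this paper we replace the search by a procedure similar to the Euclidean algorithm. We now state the results.

\subsection{Deciding existence}
A \emph{ruling} of $X$ is a morphism to a smooth curve with general fiber $\PP^1$. We write $F$ for the class of a fiber and $\rho$ for the Picard number of $X$.

\begin{theorem}\label{thm-main}
Suppose that one of the following conditions holds.
\begin{enumerate}
\item[(A)] $X$ is rational with $K^2>0$, and $H$ is arbitrary.
\item[(B)] $X$ has a ruling with $(2K+F)\cdot H<0$.
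\end{enumerate}
There is an algorithm which decides whether $M_H(\bv)$ is nonempty, and also whether there are $\mu_H$-semistable or $\mu_H$-stable sheaves of character $\bv$. It performs $O(\rho^4\log 2r)$ of the mutations in Definition \ref{def-mutation}, with an absolute implied constant. Its running time is bounded by a fixed polynomial in $\rho$ and the number of digits of $H$ and $\bv$.
\end{theorem}

Condition (A) covers all Hirzebruch surfaces and all del Pezzo surfaces. On $\FF_e$ the bound on the number of mutations is $O(\log 2r)$, whatever $e$, $H$, $\nu$ and $\Delta$ are. In general, $H$ and $\bv$ are to be given in the coordinates of a minimal model program for $(X,H)$; see \S\ref{ssec-mmp}.

\subsection{Sharp Bogomolov inequalities}
For a rational surface $X$ and $\nu\in\Pic(X)\otimes\QQ$, put
$$\delta_H(\nu)=\inf\{\Delta\geq \tfrac12:\text{some $\mu_H$-stable sheaf has total slope $\nu$ and discriminant $\Delta$}\}.$$
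On $\FF_e$ this is the function of \cite[Theorem 1.1]{CH}. There it is computed as a limit in general. It is expressed through exceptional bundles when $H=-K$, and evaluated in certain families of examples.

\begin{theorem}\label{thm-delta}
Let $X$ be a rational surface with a ruling, and let $H$ be an integral ample divisor with $(K+F)\cdot H<0$. Let $q\geq2$ be an integer such that $q\nu$ is integral.
\begin{enumerate}
\item The number $\delta_H(\nu)$ is rational, with denominator at most $2q^4(F\cdot H)$.
\item It can be computed exactly from $H$, $F$ and $\nu$ in polynomial time.
\item Every integral character of total slope $\nu$ with $\Delta>\delta_H(\nu)$ is the character of a $\mu_H$-stable sheaf.
\end{enumerate}
\end{theorem}

The hypothesis holds for every polarization of $\FF_e$, where part (3) is due to Coskun and Huizenga.

\subsection{Mutating the generic Harder-Narasimhan filtration}
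Near the fiber class of a $\PP^1$-bundle, the generic Harder-Narasimhan filtration can be written down. We follow it as the polarization moves in the direction of $-K$. Along this path a generic stable sheaf never becomes unstable, so the filtration changes only when two adjacent factors reach the same slope. The two factors are then replaced by one or two new ones, according to an explicit rule. The same rule describes the passage to a blowup.

\begin{example}
On $\FF_0$ let $H=E+mF$ and $\bv=(r,\nu,\Delta)=(15,\frac15E+\frac13F,\frac35)$. Writing $(r;a,b)$ for a character with $c_1=aE+bF$, the factors evolve as follows.
$$\begin{array}{c|l}
m>5 & (1;1,-2),\ \ 2(1;1,-3),\ \ (1;0,2),\ \ 11(1;0,1)\\
5>m>7/2 & (1;1,-2),\ \ (3;2,-4),\ \ 11(1;0,1)\\
7/2>m>3 & (1;1,-2),\ \ (1;0,1),\ \ (13;2,6)\\
3>m>25/9 & (2;1,-1),\ \ (13;2,6)\\
25/9>m>1 & (15;3,5)
\end{array}$$
Four mutations recover the wall $m=25/9$ found in \cite[\S10]{CH}.
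\end{example}

The main difficulty is to bound the number of mutations. A single mutation may change the ranks very little, as in the subtractive Euclidean algorithm, which takes exponential time. We show in Lemma \ref{lem-moves} that only $O(\rho^2)$ such mutations can occur in a row.

\subsection{Related work}
The strategy of starting near a fiber class, crossing walls and blowing up is used to compute generating functions for Betti numbers by Yoshioka \cite{Yoshioka}, Manschot \cite{Manschot} and Mozgovoy \cite{Mozgovoy}. Their formulas sum over all Harder-Narasimhan types, whereas we follow only the generic one. Our path parallels the scattering diagrams of \cite{Bousseau,LPR}, and our refinements of slope stability are modeled on \cite{MW,NY}. The mutation rule comes from Kac's analysis of Kronecker quivers \cite{Kac} and the algorithm of Derksen and Weyman \cite{DW} for canonical decompositions. The orthogonality of generic Harder-Narasimhan factors comes from \cite{DLP} and \cite[\S5]{CH}. The integrality argument in Proposition \ref{prop-threshold} imitates Thurston's proof that integral norms are polyhedral \cite{Thurston}.

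\begin{remark}
Sections \ref{sec-generic} and \ref{sec-mutation} need only $K\cdot H<0$. Conditions (A) and (B) are used to find the filtration from which the process starts. We do not know whether Theorem \ref{thm-main} extends to all polarizations with $K\cdot H<0$ when $K^2\leq0$.
\end{remark}

\subsection*{Organization of the paper}
In \S\ref{sec-prelim} we fix notation and state the results that we quote. In \S\ref{sec-generic} we study filtrations of generic sheaves. In \S\ref{sec-mutation} we prove that they change by mutations, and we count the mutations. In \S\ref{sec-initial} we compute the starting filtrations. Theorem \ref{thm-main} is proved in \S\ref{sec-algorithm} and Theorem \ref{thm-delta} in \S\ref{sec-delta}.

\section{Preliminaries}\label{sec-prelim}

In this section we collect background material. Our general reference is \cite{HL}.

\subsection{Characters and Riemann-Roch}
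Let $\Gamma(X)$ be the lattice of numerical classes of coherent sheaves, with coordinates $(r,c_1,\chi)$, and let $\bp$ be the class of a point. We sometimes denote a sheaf and its character by the same symbol. Put $d=-K\cdot c_1$. For $r>0$ put
$$\nu=\frac{c_1}{r},\qquad \mu_H=H\cdot\nu,\qquad \kappa=\frac dr,\qquad \Delta=\frac{\nu^2}{2}-\frac{\ch_2}{r}.$$
With $P(D)=\chi(\OO_X)+\frac12D\cdot(D-K)$, Riemann-Roch reads
$$\chi(\bu,\bv)=r(\bu)r(\bv)\big(P(\nu(\bv)-\nu(\bu))-\Delta(\bu)-\Delta(\bv)\big).$$
In all ranks,
\begin{equation}\label{eq-skew}
\chi(\bu,\bv)-\chi(\bv,\bu)=r(\bu)d(\bv)-r(\bv)d(\bu).
\end{equation}
For $H$ nef and $\cA,\cB$ torsion-free, Serre duality gives
\begin{equation}\label{eq-ext2}
\Ext^2(\cA,\cB)=0\qquad\text{if}\qquad \mu_{H,\max}(\cA)+K\cdot H<\mu_{H,\min}(\cB).
\end{equation}
We call $\cA$ \emph{narrow} if $\mu_{H,\max}(\cA)-\mu_{H,\min}(\cA)<-K\cdot H$. For ample $H$ we freely use the Bogomolov inequality and Grothendieck's lemma \cite[Lemma 1.7.9]{HL}. By the latter, the saturated subsheaves of a fixed torsion-free sheaf with $\mu_H$ bounded below have finitely many characters.

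\subsection{Prioritary sheaves}
A torsion-free sheaf $\cV$ on a surface with a ruling is \emph{prioritary} if $\Ext^2(\cV,\cV(-F))=0$ for every fiber $F$. On $\PP^2$ one uses a line in place of $F$. A bundle on $\PP^1$ is \emph{balanced} if the degrees of its summands differ by at most $1$.

\begin{theorem}[{\cite{HiL}, \cite[Proposition 2]{Walter}, \cite[\S3]{Walter2}}]\label{thm-prioritary}
The stack of prioritary sheaves of a given character is irreducible or empty.
\begin{enumerate}
\item On a surface with a ruling, a torsion-free sheaf which is balanced on the general fiber is prioritary. The general prioritary sheaf has this property, and it is locally free if $r\geq2$.
\item On a $\PP^1$-bundle, the stack is nonempty if and only if $\nu\cdot F\notin\ZZ$ or $\Delta\geq0$.
\item On $\PP^2$, it is nonempty if and only if $2\Delta\geq-x(1-x)$, where $x$ is the fractional part of the slope.
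\end{enumerate}
\end{theorem}

\subsection{Blowups}\label{ssec-blowup}
Let $\pi:X\to X'$ be the blowup of a point $x$, with exceptional curve $E$, and let $\be$ be the character of $\OO_E(-1)$. Derived pullback preserves $r$, $d$ and the Euler form, and $\Gamma(X)=\Gamma(X')\oplus\ZZ\be$. We have $d(\be)=\chi(\be,\be)=1$. For $\bu\in\Gamma(X')$ we have $\chi(\bu,\be)=0$ and $\chi(\be,\bu)=-r(\bu)$.

Let $\cV'$ be a torsion-free sheaf on $X'$ which is locally free at $x$, and let $W$ be a $b$-dimensional subspace of its fiber at $x$. Let $\cV'[W]\subset\pi^*\cV'(E)$ be the preimage of $W\otimes\OO_E(E)$, so that
$$0\to\pi^*\cV'\to\cV'[W]\to\OO_E(-1)^{\oplus b}\to0.$$
This identifies the open stack of torsion-free sheaves $\cV$ with $\cV|_E\cong\OO_E(-1)^{\oplus b}\oplus\OO_E^{\oplus (r-b)}$ with the Grassmann bundle of pairs $(\cV',W)$. Moreover $R^1\pi_*\cV=0$, and $\Ext^2(\cV,\cV(\pi^*D))\cong\Ext^2(\cV',\cV'(D))$ for every divisor $D$. If a sheaf $\cV$ is locally free along $E$ and $\Ext^2(\cV,\cV(-E))=0$, then restriction to $E$ is a smooth map of stacks at $\cV$, so a general deformation of $\cV$ is balanced on $E$. See \cite[Lemmas 4 and 6]{Walter} and \cite[\S4]{LZ}.

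\subsection{Minimal models}\label{ssec-mmp}
Suppose $K\cdot H<0$. Increase $s$ until $H+sK$ stops being ample, contract a $K$-negative extremal ray on which it vanishes, and repeat until the ray is not spanned by a $(-1)$-curve. This minimal model program gives blowdowns
$$X=X_n\to X_{n-1}\to\cdots\to X_0,$$
where $X_0$ is $\PP^2$ or a $\PP^1$-bundle with fiber $F_0$. Put $F_0=0$ on $\PP^2$. Let $K_i$ be the canonical class of $X_i$, let $E_i\subset X_i$ be the contracted curve, and let $H_i$ be the pushforward of $H$, which is ample. We suppress pullbacks. Each $H_i+m_iK_i$ is nef, where $m_i=H_i\cdot E_i$, and
\begin{equation}\label{eq-mmp}
H=H_0-\sum m_iE_i,\qquad H_0=-\tau K_0+\lambda F_0,\qquad 0<m_n\leq\cdots\leq m_1\leq\tau,\quad \lambda\geq0.
\end{equation}
The input of our algorithms consists of the numerical type of $X_0$, the numbers $\tau,\lambda,m_i$, and the coordinates of $\bv$ in $\Gamma(X)=\Gamma(X_0)\oplus\bigoplus\ZZ\be_i$. In case (A) there are finitely many $(-1)$-curves, and these data are read off from their degrees.

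\begin{lemma}\label{lem-tau}
If (A) or (B) holds, then either $-K\cdot H>\tau$, or $K^2=1$ and $H=-\tau K$.
\end{lemma}
\begin{proof}
In case (A) the class $-K$ is effective by Riemann-Roch, so $K\cdot H<0$. By \eqref{eq-mmp} we have $-K\cdot H=\tau K^2+2\lambda+\sum(\tau-m_i)$, where $\lambda=0$ on $\PP^2$. This gives the claim. In case (B), the class $H+\tau K=\lambda F_0+\sum(\tau-m_i)E_i$ is effective and $F$ is nef. Hence $2\tau\leq F\cdot H<-2K\cdot H$.
\end{proof}

\section{Generic sheaves and their filtrations}\label{sec-generic}

In this section we set up Harder-Narasimhan filtrations for the refinements of slope stability that we need, and we establish their properties for generic sheaves.

\subsection{Generic sheaves}
Fix a countable algebraically closed field $\Bbbk\subset\CC$ over which our surfaces and blowups are defined. The stack of torsion-free sheaves with $\Ext^2(\cV,\cV)=0$ is smooth over $\Bbbk$. A sheaf is \emph{generic} if it lies over the generic point of a component of this stack. Thus it is a very general member of that component. A \emph{generic deformation} of a sheaf in the stack is a generic sheaf in the same component. By \S\ref{ssec-blowup}, the sheaf $\cV'[W]$ is generic exactly when $\cV'$ is generic and $W$ is very general.

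For a filtered sheaf $\cV$ with factors $\cG_1,\dots,\cG_\ell$, where $\cG_1$ is a subsheaf, we use the groups $\Ext^i_\pm(\cV,\cV)$ of \cite{DLP} and \cite[\S2.A]{HL}. The group $\Ext^i_+$ vanishes if $\Ext^i(\cG_j,\cG_k)=0$ for all $j<k$, and it equals $\Ext^i(\cG_1,\cG_2)$ if $\ell=2$. The group $\Ext^i_-$ vanishes if $\Ext^i(\cG_j,\cG_k)=0$ for all $j\geq k$.

\begin{lemma}\label{lem-generic}
Let $\cV$ be generic, and let $\cV_0$ lie in the same component.
\begin{enumerate}
\item Every filtration of $\cV$ specializes to a filtration of $\cV_0$ with the same characters, whose factors may have torsion. Conversely, a filtration of $\cV_0$ with $\Ext^1_+=0$ deforms to $\cV$.
\item Suppose $\cV$ has a filtration with torsion-free factors such that $\Ext^2(\cG_j,\cG_k)=0$ for $j\geq k$. Then $\Ext^1_+(\cV,\cV)=0$, and $\cV$ has a filtration whose factors are generic deformations of the $\cG_j$.
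\end{enumerate}
\end{lemma}
\begin{proof}
(1) The relative flag scheme of a complete family is proper over the base, and it is smooth over the base where $\Ext^1_+=0$.

(2) The closure over $\Bbbk$ of the given point of the flag scheme dominates the base. By generic smoothness, the filtration extends along every first order deformation of $\cV$. So the first map in the exact sequence $\Ext^1(\cV,\cV)\to\Ext^1_+\to\Ext^2_-=0$ is zero, and $\Ext^1_+=0$.

Consider the filtered sheaves whose factors lie in the components of the $\cG_j$ and satisfy the same vanishing. They form an iterated vector bundle stack over an open subset of the product of these components; compare \cite[\S2]{Walter2}. This stack is irreducible and its image contains $\cV$. So its generic point maps to $\cV$.
\end{proof}

Let $H$ be ample. Refine the $\mu_H$-Harder-Narasimhan filtration of a torsion-free sheaf to a filtration with $\mu_H$-stable torsion-free factors. The set of points where some factor is not locally free does not depend on the refinement \cite[\S8.2]{HL}. The sheaf is \emph{$H$-regular} at all other points.

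\begin{lemma}\label{lem-regular}
A generic sheaf is locally free along any curve defined over $\Bbbk$. If $K\cdot H<0$, it is $H$-regular at any $\Bbbk$-point.
\end{lemma}
\begin{proof}
The singular points of a torsion-free sheaf $\cG$ can be moved to general position by deforming the quotient $\cG^{**}\to\cG^{**}/\cG$ \cite[Theorem 6.A.1]{HL}. This proves the first statement. For the second, apply this to the stable factors, and use \eqref{eq-ext2} and Lemma \ref{lem-generic}(2).
\end{proof}

The next lemma singles out the direction $-K$.

\begin{lemma}\label{lem-simple}
Let $H$ be nef with $K\cdot H<0$, and let $\cV$ be generic, simple and $\mu_H$-semistable. If $0\neq\cU\subsetneq\cV$ is saturated and $\mu_H(\cU)=\mu_H(\cV)$, then $\kappa(\cU)<\kappa(\cV)$.
\end{lemma}
\begin{proof}
Let $\cQ=\cV/\cU$. All $\Ext^2$ groups among $\cU$ and $\cQ$ vanish. Lemma \ref{lem-generic}(2) gives $\Ext^1(\cU,\cQ)=0$, so $\chi(\cU,\cQ)\geq0$. Since $\cV$ is simple, $\Hom(\cQ,\cU)=0$ and $\Ext^1(\cQ,\cU)\neq0$. So $\chi(\cQ,\cU)<0$, and \eqref{eq-skew} gives $\kappa(\cU)<\kappa(\cQ)$.
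\end{proof}

\subsection{Slope functions}
Order $\QQ^k$ lexicographically. A \emph{slope function} is an additive map $\theta:\Gamma(X)\to\QQ^k$ with $\theta(\bp)>0$ whose first coordinate is $H\cdot c_1$, where $K\cdot H<0$ and one of the following holds.
\begin{enumerate}
\item[(a)] $H$ is ample.
\item[(b)] $H=\pi^*H'$ for a blowup as in \S\ref{ssec-blowup}, $H'$ is ample, and $\theta(\be)>0$.
\end{enumerate}
In case (a) all torsion-free sheaves are \emph{admissible}. In case (b) the admissible sheaves are the $\cV'[W]$ such that $\cV'$ is $H'$-regular at $x$. By Lemma \ref{lem-regular}, a generic deformation of an admissible sheaf is admissible.

Put $p=\theta/r$. A torsion-free sheaf $\cV$ is \emph{$\theta$-semistable} if $p(\cU)\leq p(\cV)$ for all subsheaves $0\neq\cU\subsetneq\cV$, and \emph{$\theta$-stable} if the inequality is always strict. As usual, stable sheaves are simple, and there is no nonzero map from a semistable sheaf to a semistable sheaf with smaller $p$. Both notions pass to very general deformations, since subsheaves specialize.

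\begin{lemma}\label{lem-HN}
An admissible sheaf has a unique $\theta$-Harder-Narasimhan filtration, and this can be refined to a filtration with $\theta$-stable factors of nonincreasing slopes. All subquotients of these filtrations are admissible. Stability and semistability of an admissible sheaf can be tested on saturated subsheaves.
\end{lemma}
\begin{proof}
In case (a), $\theta$ is positive on nonzero torsion sheaves, and Grothendieck's lemma provides a subsheaf of maximal slope. The usual construction applies.

In case (b), the saturated subsheaves $\cU$ of $\cV=\cV'[W]$ correspond to the saturated subsheaves $\cU'$ of $\cV'$, and $\mu_H(\cU)=\mu_{H'}(\cU')$. If $\cU'$ is a subbundle near $x$, then $\cU$ and $\cV/\cU$ are obtained from $\cU'$ and $\cV'/\cU'$ using the subspaces induced by $W$. So we may assume that $\cV'$ is $\mu_{H'}$-semistable.

A saturated $\cU'$ with the same $\mu_{H'}$-slope as $\cV'$ is part of a filtration with $\mu_{H'}$-stable factors. Hence $\cU$ and $\cV/\cU$ are admissible. These $\cU$ have finitely many characters. Suppose $\cU_1\subsetneq\cU$ has the same rank and $\mu_H$-slope. Then $\cT=\cU/\cU_1$ is supported on $E$ and finitely many points. Since $R^1\pi_*\cU=0$, also $R^1\pi_*\cT=0$, and $\chi(\cT)\geq0$. So $\cT$ is a nonnegative combination of $\be$ and $\bp$, and $\theta(\cT)>0$. The usual construction applies again.
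\end{proof}

We call $\theta$ \emph{separating} if it is injective on characters of rank $0$. Characters with the same slope $p$ are then proportional. The list of characters of the Harder-Narasimhan factors is the \emph{$\theta$-type}.

A character $\bv$ is \emph{real} if $\bv=a\alpha$ with $a\in\ZZ_{>0}$, $\alpha\in\Gamma(X)$ and $\chi(\alpha,\alpha)=1$. It is \emph{imaginary} if $\chi(\bv,\bv)\leq0$. Its \emph{reduced character} is $\alpha$ in the first case and $\bv$ in the second.

\begin{lemma}\label{lem-type}
Let $\theta$ be separating. Let $\cV$ be generic and admissible, with Harder-Narasimhan factors $\cG_i$ and type $(\bv_1,\dots,\bv_\ell)$.
\begin{enumerate}
\item If the subquotient $\cM$ with factors $\cG_i,\dots,\cG_j$ is narrow, then it is generic. If also $i<j$, then $\chi(\bv_i,\bv_j)=0$.
\item Each $\cG_i$ has a filtration whose factors are generic and stable, with characters proportional to $\bv_i$. Each $\bv_i$ is real or imaginary.
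\item A generic deformation of $\cV^{\oplus k}$ has type $(k\bv_1,\dots,k\bv_\ell)$.
\end{enumerate}
Conversely, let $\cG_1,\dots,\cG_\ell$ be admissible semistable sheaves with decreasing slopes, such that $\bigoplus\cG_i$ is narrow and $\chi(\cG_i,\cG_j)=0$ for $i<j$. Then their characters form the type of a generic deformation of $\bigoplus\cG_i$.
\end{lemma}
\begin{proof}
(1) Merge $\cG_i,\dots,\cG_j$ into the single factor $\cM$ and apply Lemma \ref{lem-generic}(2). By Lemma \ref{lem-generic}(1), the Harder-Narasimhan slopes of a generic deformation of $\cM$ lie between $p(\bv_j)$ and $p(\bv_i)$. Uniqueness of the Harder-Narasimhan filtration of $\cV$ shows that this deformation is $\cM$. Now Lemma \ref{lem-generic}(2) gives $\Ext^1(\cG_i,\cM/\cG_i)=0$, and $\Hom$ and $\Ext^2$ vanish too. So $\chi(\bv_i,\bv_{i+1}+\cdots+\bv_j)=0$. Subtract the same equation for $j-1$.

(2) The sheaf $\cG_i$ is generic by (1), so the first claim follows from Lemma \ref{lem-generic}(2). A stable factor $\cS$ has $\chi(\cS,\cS)\leq1$. So if $\chi(\bv_i,\bv_i)>0$, all the factors have the same character $\alpha$, and $\chi(\alpha,\alpha)=1$.

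(3) The filtration of $\cV$ has $\Ext^1_+=0$ by Lemma \ref{lem-generic}(2). Hence so does that of $\cV^{\oplus k}$, and Lemma \ref{lem-generic}(1) applies.

For the converse, $\Hom(\cG_i,\cG_j)$ and $\Ext^2(\cG_i,\cG_j)$ vanish for $i<j$. So $\Ext^1(\cG_i,\cG_j)=0$, and Lemma \ref{lem-generic}(1) applies.
\end{proof}

\section{Mutations}\label{sec-mutation}

In this section we determine how the type of a generic sheaf changes as the polarization moves in the direction $-K$, and we bound the number of changes.

\subsection{The mutation rule}
For $N\geq2$ put $u_0=0$, $u_1=1$ and $u_{k+1}=Nu_k-u_{k-1}$. The nonnegative integer solutions of $x^2+y^2-Nxy=1$ form the two sequences $(u_k,u_{k+1})$ and $(u_{k+1},u_k)$. For $N=1$ they form the sequence $(0,1),(1,1),(1,0)$. We call them \emph{roots}. Two consecutive roots in a sequence form a basis of $\ZZ^2$. The quadratic form is positive on the cone that they span, and this cone contains no other root.

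\begin{definition}\label{def-mutation}
Let each of $\ba,\bb$ be real or imaginary, with $\chi(\ba,\bb)=0>\chi(\bb,\ba)$. The \emph{mutation} of $(\ba,\bb)$ is the following list, whose sum is $\ba+\bb$.
\begin{enumerate}
\item If $\ba=a\alpha$ is real, $\bb$ is imaginary, and $a>N:=-\chi(\bb,\alpha)$, it is $(\bb+N\alpha,\,(a-N)\alpha)$.
\item If $\ba$ is imaginary, $\bb=b\beta$ is real, and $b>N:=-\chi(\beta,\ba)$, it is $((b-N)\beta,\,\ba+N\beta)$.
\item If $\ba=a\alpha$ and $\bb=b\beta$ are real, put $N=-\chi(\beta,\alpha)$ and identify $(x,y)$ with $x\alpha+y\beta$. Suppose $\ba+\bb=c\gamma+c'\gamma'$ with $c,c'>0$, where $\gamma,\gamma'$ are consecutive roots and $\gamma$ has the larger ratio $y/x$. Then the mutation is $(c\gamma,\,c'\gamma')$.
\item In all other cases it is $(\ba+\bb)$.
\end{enumerate}
\end{definition}

A mutation can be computed in polynomial time. Indeed, in (3) the $u_k$ grow exponentially if $N\geq3$, while $u_k=k$ if $N=2$, so that one division finds $\gamma$.

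\begin{lemma}\label{lem-numerical}
With $\ba,\bb$ as above, let $\ba+\bb=\bc_1+\cdots+\bc_\ell$, where each $\bc_i=x_i\ba+y_i\bb$ is nonzero and is real or imaginary. Suppose that
\begin{enumerate}
\item[(i)] $x_i,y_i\geq0$, and the ratios $y_i/x_i\in[0,\infty]$ are strictly decreasing;
\item[(ii)] $\chi(\bc_i,\bc_j)=0$ for $i<j$;
\item[(iii)] $\chi(\bc_i,\ba)\leq0$ if $y_i>0$, and $\chi(\bb,\bc_i)\leq0$ if $x_i>0$.
\end{enumerate}
Then $(\bc_1,\dots,\bc_\ell)$ is the mutation of $(\ba,\bb)$.
\end{lemma}
\begin{proof}
Suppose $\bb$ is imaginary. If $\ell=1$, then (iii) excludes case (1) of the definition. If $i<\ell$, then $y_i,x_\ell>0$ and
$$0=\chi(\bc_i,\bc_\ell)=x_\ell\,\chi(\bc_i,\ba)+y_iy_\ell\,\chi(\bb,\bb).$$
Both terms are nonpositive, so $0=\chi(\bc_i,\ba)=x_i\chi(\ba,\ba)+y_i\chi(\bb,\ba)$. This forces $\ba$ to be real and determines $y_i/x_i$, so $\ell=2$. By (i) we have $\chi(\bc_2,\ba)>0$, and then $y_2=0$ by (iii). Thus $\bc_1=\bb+N\alpha$ and $a>N$. The case where $\ba$ is imaginary is symmetric.

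Suppose both are real. The Euler form $xx'+yy'-Nyx'$ is unimodular on $\ZZ\alpha+\ZZ\beta$, so this lattice is saturated in $\Gamma(X)$. Hence a real $\bc_i$ is a multiple of a root. If $\ell=1$, it follows that $\ba+\bb$ is not strictly between consecutive roots.

If $\ell\geq2$, then nondegeneracy and (ii) give $\ell=2$. The Gram determinant $\chi(\bc_1,\bc_1)\chi(\bc_2,\bc_2)$ is positive, and $\chi(\bc_2,\bc_1)>0$ by (i) and (ii). Two vectors of negative square in the positive quadrant have negative symmetrized pairing. So both $\bc_i$ are real. Finally, the recursion for $u_k$ shows that the right orthogonal of a root $\gamma\neq\alpha$ is spanned by the consecutive root with smaller $y/x$.
\end{proof}

A list of characters is \emph{good} if they are linearly independent, each is real or imaginary, and $\chi(\bv_i,\bv_j)=0$ for $i<j$. Mutating an adjacent pair in a good list gives a good list.

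\subsection{Moving the polarization}
For a \emph{time} $t\in\QQ^k$, put $\theta_t=\theta+td$. Then $p_t=p+\kappa t$, and the polarization of $\theta_t$ is $H-t^{(1)}K$, where $t^{(1)}$ is the first coordinate of $t$. The next lemma generalizes the monotonicity proved on $\FF_0$ and $\FF_1$ in \cite[\S8.3]{CH}.

\begin{lemma}\label{lem-persist}
Let $\theta$ and $\theta_t$ be slope functions, with $t>0$. A generic admissible $\theta$-stable sheaf $\cV$ is $\theta_t$-stable.
\end{lemma}
\begin{proof}
Otherwise there are saturated subsheaves $0\neq\cU\subsetneq\cV$ with $p_t(\cU)\geq p_t(\cV)$. They have finitely many characters, and they satisfy $\kappa(\cU)>\kappa(\cV)$. Let $s\in(0,t]$ be the first time at which one of them has $p_s(\cU)=p_s(\cV)$. Then $\cV$ is slope semistable for the polarization of $\theta_s$, and this $\cU$ contradicts Lemma \ref{lem-simple}.
\end{proof}

From now on we assume that
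\begin{equation}\label{eq-G}
\theta\text{ is injective on the characters with }r=d=0.
\end{equation}
Then $\theta_t^+=(\theta_t,d):\Gamma(X)\to\QQ^{k+1}$ is separating for every $t$. We call the time $t$ \emph{allowed} if $\theta_t^+$ is a slope function. The \emph{type at time $t$} is the $\theta_t^+$-type. Two adjacent terms $\ba,\bb$ of a good type with $\kappa(\ba)<\kappa(\bb)$ \emph{collide} at the time
$$\frac{p(\ba)-p(\bb)}{\kappa(\bb)-\kappa(\ba)},$$
when their slopes agree. By \eqref{eq-skew} we have $\chi(\bb,\ba)<0$, so their mutation is defined.

\begin{proposition}\label{prop-flow}
Let $s<t$ be allowed times. Let $\cV$ be generic and admissible, with a good type at time $s$ that has no collision before $t$. Then at most one pair collides at $t$. The type at time $t$ is obtained by mutating this pair, and it is unchanged if there is no such pair.
\end{proposition}
\begin{proof}
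By \eqref{eq-G}, the kernel of $\theta_t$ on characters of rank $0$ has rank at most $1$. A collision at $t$ puts $r(\bb)\ba-r(\ba)\bb$ in this kernel. So linear independence allows only one collision.

Filter the Harder-Narasimhan factors at time $s$ as in Lemma \ref{lem-type}(2). By Lemma \ref{lem-persist}, the stable pieces remain stable for both $\theta_t$ and $\theta_t^+$. So the factors remain semistable, which settles the case with no collision.

Suppose the factors $\cA,\cB$, with characters $\ba,\bb$, collide. Consider the subquotient $0\to\cA\to\cM\to\cB\to0$ of $\cV$. It is $\theta_t$-semistable. So its $\theta_t^+$-Harder-Narasimhan factors $\cC_1,\dots,\cC_\ell$ have the same $p_t$ and decreasing $\kappa$, and they replace $\cA,\cB$ in the filtration of $\cV$.

We check the hypotheses of Lemma \ref{lem-numerical}. A subsheaf of $\cM$ of slope $p_t(\cM)$ induces either zero or everything on each stable piece of $\cA$ and $\cB$. This gives (i). Lemma \ref{lem-type} gives (ii) and shows that each $\cC_i$ is real or imaginary. If $y_i>0$, then $\cC_i$ has larger $\theta_t^+$-slope than $\cA$. So $\Hom(\cC_i,\cA)=0$, and $\chi(\cC_i,\cA)\leq0$ by \eqref{eq-ext2}. The other half of (iii) is symmetric.
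\end{proof}

\begin{proposition}\label{prop-blowup}
Let $\pi:X\to X'$ be the blowup of a point. Suppose $\theta_t(\be)=0$, and that the polarization of $\theta_t$ is $\pi^*H'$ with $H'$ ample and $K_{X'}\cdot H'<0$. Let $\cV=\cV'[W]$ be generic, with $b=\dim W<r$. Suppose $\cV'$ has the good type $(\bv_1,\dots,\bv_\ell)$ at time $t$.

If $b=0$, then $\cV$ has the same type at time $t$. Otherwise its type is obtained from the good list $(\bv_1,\dots,\bv_\ell,b\be)$ by mutating the term of rank $0$ with its predecessor until no such term remains.
\end{proposition}
\begin{proof}
The restriction of $\theta_t$ to $\Gamma(X')$ is separating. Indeed, if $\bu$ has rank $0$ and $\theta_t(\bu)=0$, then $\bu=d(\bu)\be$ by \eqref{eq-G}.

Since $W$ is general, it induces a subspace $W_j$ of dimension
$$b_j=\min\Big\{r(\bv_j),\ \max\Big\{0,\ b-\sum_{i>j}r(\bv_i)\Big\}\Big\}$$
on the $j$th factor $\cG_j$ of $\cV'$. So $\cV$ is filtered by the $\cG_j[W_j]$. The $\theta_t^+$-Harder-Narasimhan filtration of $\cG_j[W_j]$ is induced by a filtration of $\cG_j$ along which $p_t$ is nonincreasing, hence constant. Its factors therefore have characters $\bc=x\bv_j+y\be$ with $x>0$ and $0\leq y\leq r(\bc)$. Together these filtrations form the Harder-Narasimhan filtration of $\cV$.

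If $b_j=0$, then $y=0$ for every factor. If $b_j=r(\bv_j)$, then $y=r(\bc)$ for every factor. In both cases $\cG_j[W_j]$ is semistable. At most one index $j$ remains. For it, Lemma \ref{lem-numerical} applies to $(\bv_j,b_j\be)$ as in the previous proof. Here (iii) holds because $\pi^*\cG_j$ is $\theta_t^+$-semistable and $\chi(\be,\bc)=y-r(\bc)\leq0$.

Finally, by Definition \ref{def-mutation}, the mutation of $(\bv_j,c\be)$ for $c\geq r(\bv_j)$ is $((c-r(\bv_j))\be,\ \bv_j+r(\bv_j)\be)$, with a zero term omitted. So the successive mutations produce exactly these factors.
\end{proof}

\subsection{Counting mutations}
Consider a list of vectors $w=(r,d)\in\ZZ^2$ with $r>0$, and put $\kappa=d/r$. A \emph{move} takes two adjacent entries, of which the left one has smaller $\kappa$, and interchanges them. It leaves one of them, $w'$, unchanged, and it replaces the other one, $w$, by $w+Nw'$, where $N=|\det(w,w')|$. The \emph{size} of the move is
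$$Nr'/r=r'^2\,|\kappa-\kappa'|.$$

\begin{lemma}\label{lem-moves}
A sequence of moves of size at most $1/k$ on a list of $k$ vectors has length at most $\binom k2$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Follow the entries through the moves, and let $z$ be an entry of least rank at the start. Ranks never decrease, and in every move $r>r'$. So $z$ is never changed and always has least rank.

Consider a move not involving $z$. If $\kappa'\neq\kappa_z$, then
$$|\kappa'-\kappa_z|\geq\frac1{r'r_z}\geq\frac1{r'^2}>|\kappa-\kappa'|.$$
So $\kappa\neq\kappa_z$, and $\kappa'-\kappa_z$ is either zero or of the same sign as $\kappa-\kappa_z$. In any move, the new value of $\kappa$ is strictly between $\kappa$ and $\kappa'$. Hence the sign of $\kappa-\kappa_z$ is constant for each entry.

Call an entry \emph{incoming} if it is left of $z$ with $\kappa<\kappa_z$, or right of $z$ with $\kappa>\kappa_z$. Only an incoming entry can be interchanged with $z$, and it is never incoming afterwards. So at most $k-1$ moves involve $z$.

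Form a shorter list by deleting $z$ and replacing each incoming $w$ by $w+|\det(w,z)|\,z$. This multiplies its rank by $1+r_z^2|\kappa-\kappa_z|$. A move involving $z$ does not change the shorter list. Consider any other move. If $w$ is not incoming, then neither is $w'$, and the shorter list undergoes the same move. If $w$ is incoming, then $w'$ is incoming or parallel to $z$. So both are transformed by the same shear in $\mathrm{SL}_2(\ZZ)$. The shorter list then undergoes a move with the same $N$, of size
$$\frac{Nr'}{r}\cdot\frac{1+r_z^2|\kappa'-\kappa_z|}{1+r_z^2|\kappa-\kappa_z|}\leq\frac1k\big(1+r_z^2|\kappa-\kappa'|\big)\leq\frac1k\Big(1+\frac1k\Big)\leq\frac1{k-1}.$$
By induction, at most $\binom{k-1}2$ moves do not involve $z$.
\end{proof}

\begin{theorem}\label{thm-count}
Start from a good type of total rank $r$, and apply Propositions \ref{prop-flow} and \ref{prop-blowup} repeatedly, ending on a surface of Picard number $\rho$. Then $O(\rho^4\log2r)$ mutations occur. All the characters that appear have size polynomial in $\rho$ and the size of the first list.
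\end{theorem}
\begin{proof}
Let $M=\rho+2$, the rank of $\Gamma(X)$. Every list has at most $M$ terms. There are fewer than $M$ blowups. Each takes at most $M$ mutations and lengthens the list by at most one. So at most $M$ collisions shorten the list.

Let $\Phi$ be the product of the ranks of the reduced characters in the list, so that $1\leq\Phi\leq r^M$. A blowup changes the rank of at most one reduced character, so it divides $\Phi$ by at most $r$. A collision that shortens the list divides $\Phi$ by at most $r^2$.

Consider any other collision. If it is in case (3) of Definition \ref{def-mutation} with $\gamma\neq\beta$ and $\gamma'\neq\alpha$, then both new roots have rank at least $r(\alpha)+r(\beta)$. So $\Phi$ is multiplied by at least $4$. In every remaining case, \eqref{eq-skew} shows that the collision acts as a move on the vectors $(r,d)$ of the reduced characters. A move of size $\epsilon$ multiplies $\Phi$ by $1+\epsilon$.

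Call a collision \emph{small} if it is a move of size at most $1/M$. Let $S$ be the number of collisions that preserve the length and are not small. Then $(1+1/M)^S\leq r^{4M}$, so $S\leq4M^2\log_2r$. By Lemma \ref{lem-moves}, at most $\binom M2$ small collisions occur consecutively. So there are at most $(S+2M+1)\binom M2$ of them, and the bound follows.

A mutation replaces $\ba,\bb$ by nonnegative combinations with the same sum. So it does not increase the sum of the norms of the terms. This proves the last statement.
\end{proof}

\section{Generic sheaves on minimal models}\label{sec-initial}

In this section $Y$ is $\PP^2$ or a $\PP^1$-bundle over a curve of genus $g$. We compute the types from which the mutations start.

On $\PP^2$ all slope functions define Gieseker stability. We call the resulting type the \emph{initial type}.

On a $\PP^1$-bundle, let the polarization move along the segment from an ample class $A$ to $F$. On the subsheaves of a fixed sheaf, $A\cdot c_1$ and $F\cdot c_1$ take discrete values and are bounded above. A step of the Harder-Narasimhan filtration maximizes a positive combination of them in its rank, so only finitely many $(r,c_1)$ occur. Hence the filtration changes only finitely often. Away from finitely many polarizations it does not depend on the later coordinates of $\theta$. The type for polarizations sufficiently close to $F$ is the \emph{initial type}. Its factors are semistable on the generic fiber, so they have integral $F$-slopes.

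We will use the formula
\begin{equation}\label{eq-P}
P(D)=(j+1)\big((j+1)(1-g)-c\big)\qquad\text{for }D=-\tfrac j2K-cF,\quad\text{where }j=D\cdot F.
\end{equation}
If $g=0$, a real character with integral $F$-slope is a multiple of a line bundle. Indeed, after a twist its reduced character has $c_1^2=0$, and then $1=r^2-2rc_2$.

\subsection{Prioritary sheaves}

\begin{lemma}\label{lem-initial}
The initial type of the generic prioritary sheaf of character $\bv$ on $Y$ is good. It can be computed in polynomial time, using $O(\log 2r)$ mutations.
\end{lemma}
\begin{proof}
First let $Y$ be a $\PP^1$-bundle. The $F$-slopes of the factors differ by at most $1<-K\cdot F$. So the sheaf is narrow, and $\chi(\bv_i,\bv_j)=0$ for $i<j$. If $\bv_i$ and $\bv_j$ have different $F$-slopes, then \eqref{eq-P} gives $\Delta_i=\Delta_j=0$. Otherwise $\nu_i-\nu_j=cF$ with $c\geq0$, and
\begin{equation}\label{eq-same}
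\Delta_i+\Delta_j=1-g-c,\qquad\text{with $\Delta_i<\Delta_j$ if $c=0$}.
\end{equation}
This is impossible if $g\geq1$.

\emph{Case 1: $\nu\cdot F\notin\ZZ$.} Grouping the factors by $F$-slope gives $\bv=\bu+\bu'$, where $\bu,\bu'$ have discriminant $0$ and $F$-slopes $\lceil\nu\cdot F\rceil$ and $\lfloor\nu\cdot F\rfloor$. These conditions determine the ranks. They then determine $\bu$ and $\bu'$, since transferring $F$ from $c_1(\bu')$ to $c_1(\bu)$ raises $\ch_2(\bu+\bu')$ by $1$. If $g\geq1$, the type is $(\bu,\bu')$. If $g=0$, then by \eqref{eq-same} it is obtained by writing each of $\bu,\bu'$ as a nonnegative combination of two line bundles $L(F),L$.

\emph{Case 2: $\nu\cdot F\in\ZZ$.} If $g\geq1$, the type is $(\bv)$. If $g=0$, twist so that $\bv=x\,\OO(F)+y\,\OO-N\bp$ with $x>0$ and $y,N\geq0$. Put $x'=\min\{x,N\}$ and $y'=\min\{y,N\}$. We claim that the type is
$$\big((x-x')\OO(F),\ \ \bu,\ \ (y-y')\OO\big),\qquad \bu=x'\OO(F)+y'\OO-N\bp,$$
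with zero terms omitted. This list is good and its slopes decrease. By the converse in Lemma \ref{lem-type}, it suffices to show that the generic prioritary sheaf of character $\bu$ is semistable when $N>0$.

If it is not, then by \eqref{eq-same} its first or last factor has $\Delta<\frac12$, and so is a multiple of some $\OO(bF)$. In the first case $b\geq1$ and $\chi(\OO(bF),\bu)>0$. In the second case $\chi(\bu,\OO(bF))>0$, and either $b\leq0$, or $b=1$ and $y'=0$. But these Euler characteristics are at most $\max\{x',y'\}-N\leq0$.

\emph{Case 3: $Y=\PP^2$.} Let $\pi:\FF_1\to\PP^2$ be a blowup, and let $h$ be the pullback of a line. If $\cV$ is generic and prioritary, then so is $\pi^*\cV$. Let $\cS$ be one of the generic stable pieces of $\cV$ from Lemma \ref{lem-type}(2). Then $\pi^*\cS$ is stable for any slope function of kind (b). By Lemma \ref{lem-persist} it is slope semistable for $h-tK$ for all $t>0$, hence for $-K$. By Lemma \ref{lem-simple} it is $\mu_{-K}$-stable.

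So the initial type of $\cV$ is the type of $\pi^*\cV$ for the polarization $F-tK$ with $t\gg0$. It is obtained from the initial type on $\FF_1$ by applying Proposition \ref{prop-flow} until no collision remains. Theorem \ref{thm-count} bounds the work.
\end{proof}

\subsection{Sheaves with slopes in a given interval}
We must also allow pushforwards of semistable sheaves that are not prioritary.

\begin{proposition}\label{prop-window}
Let $H=-\tau K+\lambda F$ be ample on $Y$ as in \eqref{eq-mmp}, with $K\cdot H<0$. Let $\mu\in\QQ$ and $w>\tau$; on $\PP^2$ we also allow $w=\tau$. Given $\bv$, one can compute at most four good lists with the following properties, in polynomial time and using $O(\log 2r)$ mutations.
\begin{enumerate}
\item Each list is the initial type of some generic sheaf of character $\bv$.
\item Let $\cV$ be a generic sheaf of character $\bv$ whose $\mu_H$-Harder-Narasimhan slopes lie in $[\mu+w+K\cdot H,\ \mu]$. Then its initial type is one of the lists.
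\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cV$ be as in (2). We first show that $\cV$ becomes prioritary after removing certain explicit line bundles from the ends of its initial type.

\emph{Case 1: $Y=\PP^2$.} Measure slopes with respect to a line, and put $x=\mu/(3\tau)$. The slopes of $\cV$ lie in $[x-\frac83,x]$. Let $y$ be the difference between the largest and the smallest. If $y<2$, then $\cV$ is prioritary. Otherwise orthogonality gives
$$\Delta_1+\Delta_\ell=\tfrac12(y-1)(y-2)\leq\tfrac59.$$
A real character whose reduced rank is at least $2$ has $\Delta\geq\frac38$. So the first or last factor is a multiple of a line bundle. The bounds on the slopes force this line bundle to be $\OO(\lfloor x\rfloor)$ in the first case and $\OO(\lfloor x\rfloor-2)$ in the second. Remove that factor. The rest is generic by Lemma \ref{lem-type}(1), and we can repeat the argument. After at most two removals it is prioritary.

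\emph{Case 2: $Y$ is a $\PP^1$-bundle.} Put $A_s=(1-s)H+sF$. Let $s_0\in(0,1]$ be maximal such that $\cV$ is narrow for $A_s$ whenever $0\leq s<s_0$. Take the type $(\bv_1,\dots,\bv_\ell)$ for $s$ slightly less than $s_0$, and write
$$D=\nu_1-\nu_\ell+K=-\tfrac j2K-cF.$$
The first factor is a subsheaf of $\cV$ and the last is a quotient. Hence
\begin{equation}\label{eq-gap}
\tfrac j2(-K\cdot H)-2\tau c=D\cdot H\leq-w<-\tau.
\end{equation}
If $s_0<1$, then $D\cdot A_{s_0}=0$, so $j>0$. Thus if $j<0$, we have $s_0=1$ and the $F$-slopes of the factors differ by at most $1$. Then $\cV$ is prioritary.

Suppose $j\geq0$. Orthogonality gives $\Delta_1+\Delta_\ell=P(K-D)=P(D)$. By \eqref{eq-gap} we have $c>0$, so \eqref{eq-P} forces $g=0$. Then $-K\cdot H\geq8\tau$, so $c>2j+\frac12$ and
$$\Delta_1+\Delta_\ell<(j+1)(\tfrac12-j)\leq\tfrac12(1-j).$$
So $\bv_1$ and $\bv_\ell$ are real, and their reduced ranks satisfy $1+j<r_1^{-2}+r_\ell^{-2}$. One of these ranks is $1$. If the other is $r'$, then $j<r'^{-2}$ and $r'j\in\ZZ$, so $j=0$. Therefore $s_0=1$ and we have the initial type. Both ends are multiples of line bundles, and $c=1$. The line bundles are thus $T$ and $T(K+F)$ for some $T$.

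The bounds on the slopes give
$$T\cdot H\leq\mu<(T+F)\cdot H,\qquad \nu\cdot F<T\cdot F<\nu\cdot F+2.$$
This leaves at most two possibilities for $T$. If a factor $\bv_i$ has $\nu_i=T-yF$ with $y\geq0$, then $\chi(\bv_i,\bv_\ell)=0$ gives $\Delta_i=-y$, so $i=1$. Hence the sheaf left after removing the first factor is generic and balanced on the general fiber.

\emph{The lists.} If a line bundle $L$ is removed from the start, its multiplicity is $\chi(L,\bv)$. If it is removed from the end, its multiplicity is $\chi(\bv,L)$. There are at most four choices of what to remove. Discard a choice unless the multiplicities are positive and prioritary sheaves of the remaining character exist, which Theorem \ref{thm-prioritary} decides. Complete each remaining choice to a list using Lemma \ref{lem-initial}.

Keep the list for which nothing was removed, if there is one. Keep any other list if its slopes decrease, it is narrow, and $\chi(\bv_i,\bv_j)=0$ for $i<j$. Such a list is good. Its terms are characters of semistable sheaves, so (1) follows from the converse in Lemma \ref{lem-type}. The two cases above prove (2).
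\end{proof}

\section{The algorithm}\label{sec-algorithm}

In this section we prove Theorem \ref{thm-main}. We use the notation of \S\ref{ssec-mmp}, and we put $w=-K\cdot H$. Until \S\ref{ssec-dP1} we assume $w>\tau$.

Twist by a line bundle $L$ so that $\bv=\bv^0+\sum b_i\be_i$, with $\bv^0\in\Gamma(X_0)$ and $0\leq b_i<r$. Put $\chi'(\bu)=\chi(\bu\otimes L^{-1})$. Gieseker stability before the twist is stability for $(H\cdot c_1,\chi')$ after it.

Let $\mu=\mu_H(\bv)$. Apply Proposition \ref{prop-window} to $X_0,H_0,\mu,w,\bv^0$, and call the resulting lists the \emph{starting lists}. A generic sheaf of character $\bv$ is \emph{standard} if it has the form $\cV_0[W_1]\cdots[W_n]$ and the initial type of $\cV_0$ is a starting list. Every starting list comes from a standard sheaf.

\begin{proposition}\label{prop-standard}
Every generic $\mu_H$-semistable sheaf $\cV$ of character $\bv$ is standard.
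\end{proposition}
\begin{proof}
Starting from $\cV_n=\cV$, we construct generic sheaves $\cV_i$ on $X_i$ whose $\mu_{H_i}$-Harder-Narasimhan slopes lie in $[\mu+w+K_i\cdot H_i,\ \mu]$. Given $\cV_i$, the inequality $w>m_i$ shows that this interval is shorter than $-(K_i+E_i)\cdot H_i$. So $\Ext^2(\cV_i,\cV_i(-E_i))=0$. By Lemma \ref{lem-regular} and \S\ref{ssec-blowup}, $\cV_i$ is balanced on $E_i$, and $\cV_i=\cV_{i-1}[W_i]$.

The first and last Harder-Narasimhan factors $\cU$ and $\cQ$ of $\cV_{i-1}$ are locally free at the center of the blowup. There is an inclusion $\pi^*\cU\to\cV_i$ and a generically surjective map $\cV_i\to\pi^*\cQ(E_i)$. Hence $\mu_{H_{i-1}}(\cU)\leq\mu$, and
$$\mu_{H_{i-1}}(\cQ)\geq\mu+w+K_i\cdot H_i-m_i=\mu+w+K_{i-1}\cdot H_{i-1}.$$
This completes the induction. Now apply Proposition \ref{prop-window}(2) to $\cV_0$.
\end{proof}

\subsection{The type of a standard sheaf}
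Let $\cV=\cV_0[W_1]\cdots[W_n]$ be standard. We compute its Harder-Narasimhan type from the starting list in three steps.

\emph{Step 1: reversing the minimal model program.} We perturb $H$ so that the blowups occur one at a time. For a small rational $\eta>0$, put
$$\widetilde H=H+\eta K+\eta^2(F_0+H_0+\cdots+H_n).$$
Let $\widetilde H_i$ be its pushforward to $X_i$, and put $a_i=1+(n-i+1)\eta^2$. The numbers $\widetilde m_i=\widetilde H_i\cdot E_i=a_im_i-\eta$ are strictly decreasing in $i$, and they are less than $\widetilde\tau=a_0\tau-\eta$. We have
\begin{align*}
\widetilde H_i+\widetilde m_iK_i&=a_i(H_i+m_iK_i)+\eta^2(F_0+H_0+\cdots+H_{i-1}),\\
\widetilde H_0+\widetilde\tau K_0&=(a_0\lambda+\eta^2)F_0.
\end{align*}
The first class is the pullback of an ample class on $X_{i-1}$. So $\widetilde H_i+sK_i$ is ample for $0\leq s<\widetilde m_i$, and $\widetilde H_0+sK_0$ is ample for $0\leq s<\widetilde\tau$. These classes, and $\widetilde H_i+\widetilde m_iK_i$, meet $K_i$ negatively. This is clear if $K_i^2\leq0$, and it follows from the Hodge index theorem if $K_i^2>0$.

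Let $\theta=(\widetilde H\cdot c_1,\chi',c_1)$, where $c_1$ stands for its coordinates in a basis. It is separating and satisfies \eqref{eq-G}. The times $t_i=-\theta(\be_i)$ have first coordinates $-\widetilde m_i$, so $t_1<\cdots<t_n<0$.

Start on $X_0$ with the starting list, at a time whose first coordinate is slightly greater than $-\widetilde\tau$. Apply Proposition \ref{prop-flow} to the collisions in order of time. At time $t_i$, pass to $X_i$ by Proposition \ref{prop-blowup}. At time $0$ we obtain the $\theta$-type of $\cV$, and it is good.

The algorithm treats $\eta$ as a positive infinitesimal. It compares only polynomials of degree at most $2$ in $\eta$, and the outcome agrees with that for every sufficiently small $\eta$.

\emph{Step 2: sorting.} Let $\varphi=(H\cdot c_1,K\cdot c_1,\chi',c_1)$.

\begin{lemma}\label{lem-sort}
A generic $\varphi$-stable sheaf is $\mu_H$-stable. For small $\eta$, the $\varphi$-type of $\cV$ is good, and it is a permutation of the $\theta$-type.
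\end{lemma}
\begin{proof}
By Lemma \ref{lem-simple}, a proper saturated subsheaf with the same $\mu_H$-slope would have larger $K\cdot\nu$. This proves the first claim. Slope stability is open in the polarization. So by Lemma \ref{lem-type}(2), the $\varphi$-Harder-Narasimhan factors of $\cV$ are $\theta$-semistable for small $\eta$.

Suppose the factor $\cG$ precedes $\cG'$ but has smaller $\theta$-slope. Since $\eta$ is small, they have the same $\mu_H$ and the same $\kappa$. Then $\chi(\cG',\cG)=\chi(\cG,\cG')=0$ by \eqref{eq-skew} and Lemma \ref{lem-type}(1). As $\Hom(\cG',\cG)=\Ext^2(\cG',\cG)=0$, we get $\Ext^1(\cG',\cG)=0$. So the two factors can be interchanged whenever they are adjacent. Such interchanges lead to the $\theta$-Harder-Narasimhan filtration. They involve only pairs that are orthogonal in both orders, so the $\varphi$-type is good as well.
\end{proof}

Thus we obtain the $\varphi$-type by sorting the output of Step 1 by $\varphi$-slope.

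\emph{Step 3: reaching Gieseker stability.} Apply Proposition \ref{prop-flow} to $\varphi$, from time $0$ to time $t=(0,1,0,\dots,0)$. We have $\varphi_t=(H\cdot c_1,0,\chi',c_1)$. So the resulting \emph{final type} refines the Gieseker Harder-Narasimhan type of $\cV$.

By Proposition \ref{prop-window} and Theorem \ref{thm-count}, the whole computation uses $O(\rho^4\log2r)$ mutations and takes polynomial time.

\begin{remark}\label{rem-homogeneous}
Replacing $\bv$ by $k\bv$ multiplies every list in the computation by $k$. This is clear from the formulas in \S\ref{sec-initial} and Definition \ref{def-mutation}.
\end{remark}

\subsection{The criterion}

\begin{theorem}\label{thm-criterion}
Suppose $w>\tau$.
\begin{enumerate}
\item There is a $\mu_H$-semistable sheaf of character $\bv$ if and only if, for some starting list, all terms of the final type have the same $\mu_H$.
\item The moduli space $M_H(\bv\otimes L^{-1})$ is nonempty if and only if, for some starting list, all terms of the final type have the same $\mu_H$ and the same $\chi'/r$.
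\item There is a $\mu_H$-stable sheaf of character $\bv$ if and only if some starting list gives a $\varphi$-type of length $1$, and either $\bv$ is primitive or $\chi(\bv,\bv)<0$.
\end{enumerate}
\end{theorem}
\begin{proof}
A $\mu_H$-semistable sheaf has $\Ext^2(\cV,\cV)=0$, and each stability condition passes to a generic deformation. So (1) and (2) follow from Proposition \ref{prop-standard}.

For (3), let $\cV$ be generic and $\varphi$-semistable. If it is not $\varphi$-stable, it has a saturated subsheaf $0\neq\cU\subsetneq\cV$ with character proportional to $\bv$. Then $\bv$ is not primitive. Also $\chi(\cU,\cV/\cU)\geq0$ by Lemma \ref{lem-generic}(2), so $\chi(\bv,\bv)\geq0$. With Lemma \ref{lem-sort}, this shows that the conditions are sufficient.

Conversely, let $\cV$ be generic and $\mu_H$-stable. Its $\varphi$-type has length $1$, and $\chi(\bv,\bv)\leq1$. It remains to exclude $\bv=k\bu$ with $k\geq2$, $\bu$ primitive and $\chi(\bu,\bu)=0$. We adapt an argument of Mukai \cite{Mukai}.

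By Remark \ref{rem-homogeneous} and the previous paragraphs, there is a $\mu_H$-stable sheaf of character $\bu$. Take a general polarization $H'$ near $H$ for which this sheaf and $\cV$ remain slope stable. Then $M_{H'}(\bu)$ consists of stable sheaves. A component $C$ of it is a smooth projective curve, and it carries a universal family $\cS$ by Tsen's theorem.

For a sheaf $\cG$ on $X$, consider the degree of the complex on $C$ with fibers $R\Hom(\cG,\cS_c)$. By Grothendieck-Riemann-Roch it is linear in the character of $\cG$. For $\cG=\cV$ the complex is zero, since $\Hom$, $\Ext^2$ and $\chi$ vanish for all $c$. For $\cG=\cS_{c_0}$ its only cohomology is a nonzero torsion sheaf in degree $1$, supported at $c_0$. So the degree is zero on $k\bu$ and nonzero on $\bu$, a contradiction.
\end{proof}

\subsection{The anticanonical del Pezzo surface of degree one}\label{ssec-dP1}
By Lemma \ref{lem-tau}, only the case $K^2=1$ and $H=-K$ remains. Take $X_0=\PP^2$. The curves $E_1,\dots,E_8$ are disjoint, and $w=\tau=1$.

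The conditions of Theorem \ref{thm-criterion} are still sufficient for existence. The inequality $w>\tau$ was needed only in Proposition \ref{prop-standard}, to show that $\cV$ is balanced on each $E_i$. For this it suffices that
\begin{equation}\label{eq-dP1}
\Hom(\cV,\cV(K+E_i))=0\qquad\text{for all }i.
\end{equation}
Since $(K+E_i)\cdot H=0$ and $K+E_i\neq0$, this holds if $\cV$ is $\mu_H$-stable. So part (3) of the theorem remains true.

Now let $\cV$ be generic and $\mu_H$-semistable. The terms of its $\varphi$-type have the same $\kappa$, so they are orthogonal in both orders. Its factors are filtered by $\mu_H$-stable pieces, by Lemmas \ref{lem-type}(2) and \ref{lem-sort}. If \eqref{eq-dP1} fails, then two of these pieces have total slopes differing by $K+E_i$. Since $P(\pm(K+E_i))=0$, both have discriminant $0$, and so they are line bundles.

Let $\Lambda(\bv)$ be the set of line bundles $T$ with $\mu_H(T)=\mu_H(\bv)$ and $\chi(T,\bv)>0$. We may assume $\Delta(\bv)\geq0$. Then these $T$ satisfy $-(T-\nu)^2<2$, so they are found by a bounded search in a translate of the definite lattice $K^\perp$.

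A line bundle $T$ is one of the stable pieces of $\cV$ if and only if $T\in\Lambda(\bv)$, and then $\chi(T,\bv)T$ is a term of the type. Indeed, one direction is orthogonality, and the other follows from $\Hom(T,\cV)\neq0$. In particular \eqref{eq-dP1} holds if $\Lambda(\bv)$ is empty. Put
$$\bv'=\bv-\sum_{T\in\Lambda(\bv)}\chi(T,\bv)\,T.$$
If $\cV$ exists, then $\bv'$ is the sum of the remaining terms of its type. So either $\bv'=0$, or $\bv'$ is a $\mu_H$-semistable character with $\Lambda(\bv')=\emptyset$.

If $\cV$ is Gieseker semistable, then each $T\in\Lambda(\bv)$ has the same reduced Hilbert polynomial as $\cV$, since there are nonzero maps in both directions. So $\bigoplus T^{\oplus\chi(T,\bv)}$ embeds in $\cV$, and the quotient is semistable or zero.

Therefore $\bv$ is a $\mu_H$-semistable character if and only if $\bv'=0$, or $\bv'$ has positive rank and passes test (1) of Theorem \ref{thm-criterion}. For Gieseker semistability we use test (2), and we also require that every $T\in\Lambda(\bv)$ has the reduced Hilbert polynomial of $\bv$. This completes the proof of Theorem \ref{thm-main}. \qed

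\section{Sharp Bogomolov inequalities}\label{sec-delta}

In this section we prove Theorem \ref{thm-delta}, and we keep its hypotheses. They imply (B), and they imply that $\mu_H$-semistable sheaves are prioritary.

Put $\mu=H\cdot\nu$ and $C=q(F\cdot H)$. For $s\in\QQ$, let $\bv_s$ be the rational character with $(r,c_1,\chi)=(q,q\nu,-s)$. Its discriminant is $P(\nu)+s/q$. For a torsion-free sheaf $\cV$, define the nonnegative integer
$$f(\cV)=\max_{\cU\subset\cV}\ q\big(H\cdot c_1(\cU)-\mu\,r(\cU)\big).$$
A sheaf of total slope $\nu$ is $\mu_H$-semistable exactly when $f(\cV)=0$.

\subsection{The threshold for slope semistability}

\begin{lemma}\label{lem-lipschitz}
There is an $s_0\in\ZZ\cup\{-\infty\}$ with the following properties, for all positive integers $k$ with $ks\in\ZZ$.
\begin{enumerate}
\item Prioritary sheaves of character $k\bv_s$ exist if and only if $s\geq s_0$.
\item If $s>s_0$ and $\cV$ is the generic one, there is a prioritary sheaf $\cV^+$ of character $k\bv_s+\bp$ with $f(\cV^+)\leq f(\cV)+C$.
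\end{enumerate}
\end{lemma}
\begin{proof}
(1) Contract $(-1)$-curves $E$ in the fibers until reaching some $\FF_e$. At each step $F-E$ is effective, so prioritary sheaves satisfy $\Ext^2(\cV,\cV(-E))=0$. By \S\ref{ssec-blowup}, the generic prioritary sheaves on $X$ are therefore the twists of the generic sheaves $\cV_0[W_1]\cdots[W_n]$ with $\cV_0$ prioritary on $\FF_e$.

Now apply Theorem \ref{thm-prioritary}(2). If $\nu\cdot F\notin\ZZ$, take $s_0=-\infty$. Otherwise let $s_0$ be the value at which $\Delta(\cV_0)=0$. It is an integer, since that value is attained by a sum of $q$ line bundles.

(2) Let $a=\lfloor\nu\cdot F\rfloor$. On a general fiber $F$, the sheaf $\cV$ has a quotient $\OO_F(a)$. We claim that on some other smooth fiber $F'$, the restriction of $\cV$ has a subsheaf $\OO_{F'}(a+1)$. If $\nu\cdot F\notin\ZZ$, a general fiber will do. Otherwise $\cV_0$ is a vector bundle with $\Delta(\cV_0)>0$. It is not a twist of a pullback from $\PP^1$, so it has an unbalanced fiber. The connected automorphism group of $\FF_e$ moves every fiber. So for generic $\cV_0$ this fiber avoids the centers of the blowups, and the claim follows.

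Let $\cV^-$ be the kernel of $\cV\to\OO_F(a)$. Let $\cV^+\subset\cV^-(F')$ be the preimage of $\OO_{F'}(a+1)$. Its character is $k\bv_s-\OO_F(a)+\OO_{F'}(a+1)=k\bv_s+\bp$. It is balanced on the general fiber, so it is prioritary. If $\cU\subset\cV^+$, then $\cU\cap\cV^-$ is a subsheaf of $\cV$ of the same rank, with first Chern class $c_1(\cU)$ or $c_1(\cU)-F$. This gives the inequality.
\end{proof}

\begin{proposition}\label{prop-threshold}
There is a rational number $s^*$ with denominator at most $C$ such that an integral character $k\bv_s$, with $k\in\ZZ_{>0}$, is $\mu_H$-semistable if and only if $s\geq s^*$. The size of $s^*$ is polynomial in the size of the input.
\end{proposition}
\begin{proof}
For rational $s\geq s_0$, put $\psi(s)=f(\cV)/k$, where $\cV$ is the generic prioritary sheaf of character $k\bv_s$. The number $f(\cV)$ is read off from the Harder-Narasimhan type. So $\psi(s)$ is independent of $k$ by Lemma \ref{lem-type}(3). In particular
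\begin{equation}\label{eq-integral}
b\,\psi(a/b)\in\ZZ.
\end{equation}
By Lemma \ref{lem-generic}(1), the generic sheaf minimizes $f$ among prioritary sheaves of its character. Subsheaves of finite colength show that $\psi$ is nonincreasing, and direct sums show that it is convex. By Lemma \ref{lem-lipschitz}(2),
$$\psi(s)-\psi(s')\leq C(s'-s)\qquad\text{for }s_0\leq s<s'.$$

Let $s^*$ be the infimum of the zeros of $\psi$. It is finite, by the Bogomolov inequality and the existence of stable bundles of large discriminant \cite{OGrady}. Suppose it is irrational or has denominator greater than $C$. Then $s^*>s_0$, and there is a fraction $a/b>s_0$ with
$$0<s^*-\frac ab<\frac1{Cb}.$$
Indeed, use a continued fraction convergent if $s^*$ is irrational. If $s^*=l/m$ in lowest terms, use a large solution of $lb-ma=1$. Then $0<b\,\psi(a/b)<1$, which contradicts \eqref{eq-integral}. So $s^*=l/m$ with $m\leq C$, and $\psi(s^*)=0$ by continuity.

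For the size, note that the solutions of $lb-ma=1$ with $b>0$ and $a/b\geq s_0$ satisfy $\psi(a/b)\geq1/b\geq s^*-a/b$. They approach $s^*$ if $s^*>s_0$. By convexity, $s^*\leq s+\psi(s)$ for all $s\geq s_0$. Evaluate this using a sum of $q$ line bundles of polynomial size which is balanced on the general fiber and has $c_1=q\nu$. This bounds $s^*$ above, and the Bogomolov inequality bounds it below.
\end{proof}

\subsection{From semistability to stability}

\begin{lemma}\label{lem-negative}
Let $\cG$ be $\mu_H$-stable with $\Delta(\cG)\geq\frac12$, and let $\cS$ be $\mu_H$-semistable of the same slope. Then $\chi(\cG,\cS)\leq0$ and $\chi(\cS,\cG)\leq0$.
\end{lemma}
\begin{proof}
We may assume that $\cS$ is $\mu_H$-stable. If one of the numbers is positive, there is a nonzero map between the two sheaves. So they have the same rank $r$ and the same $c_1$, and the number is $r^2(1-\Delta(\cG)-\Delta(\cS))$. Thus $\Delta(\cS)<\frac12$, which forces $\Delta(\cS)=\frac12-\frac1{2r^2}$ and $\Delta(\cG)\geq\Delta(\cS)+\frac1r$. The number is then at most $1-r\leq0$, a contradiction.
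\end{proof}

\begin{theorem}\label{thm-formula}
Let $\cE$ range over the $\mu_H$-stable exceptional bundles with $\mu_H(\cE)=\mu$ and $r(\cE)\leq qC$. Then
$$\delta_H(\nu)=\max\Big\{\frac12,\ \ P(\nu)+\frac{s^*}q,\ \ \max_{\cE,\pm}\big(P(\pm(\nu-\nu(\cE)))-\Delta(\cE)\big)\Big\}.$$
Every integral character of total slope $\nu$ with larger discriminant is the character of a $\mu_H$-stable sheaf.
\end{theorem}
\begin{proof}
The terms involving $\cE$ are equal to
\begin{equation}\label{eq-terms}
P(\nu)+\frac{\chi(\cE,\bv_0)}{q\,r(\cE)}\qquad\text{and}\qquad P(\nu)+\frac{\chi(\bv_0,\cE)}{q\,r(\cE)}.
\end{equation}
So they lie in a discrete set. By the Hodge index theorem they are at most $1+\frac18\big((K\cdot H)^2/H^2-K^2\big)$. Hence the maximum $\delta$ exists. By Proposition \ref{prop-threshold} and Lemma \ref{lem-negative}, we have $\delta_H(\nu)\geq\delta$.

Let $\bv$ have total slope $\nu$ and $\Delta(\bv)>\delta$. We must find a $\mu_H$-stable sheaf of character $\bv$. Since $\chi(\bv,\bv)<0$, Theorem \ref{thm-criterion}(3) and Remark \ref{rem-homogeneous} allow us to replace $\bv$ by a multiple.

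By Proposition \ref{prop-threshold} there is a $\mu_H$-semistable sheaf $\cS$ of rank at most $qC$ whose character is a multiple of $\bv_{s^*}$. We may assume that $\bv=k\cS-N\bp$ for positive integers $k,N$. A subsheaf $\cS'\subset\cS^{\oplus k}$ of colength $N$ is $\mu_H$-semistable of character $\bv$. Let $\cV$ be a generic deformation of $\cS'$, with $\varphi$-type $(\bc_1,\dots,\bc_\ell)$. All the $\bc_j$ have slope $\mu$, and $\chi(\bc_i,\bc_j)=0$ for $i<j$. If $\ell=1$, we are done by Theorem \ref{thm-criterion}(3). Suppose $\ell\geq2$.

If $\bc_1$ is real, then by Lemma \ref{lem-sort} it is a multiple of a $\mu_H$-stable exceptional bundle $\cE$. We have $\chi(\cE,\bv)=\chi(\cE,\bc_1)>0$. Then also $\chi(\cE,\cS)>0$, so $\cE$ maps nontrivially to $\cS$, and $r(\cE)\leq qC$. Now $\chi(\cE,\bv)>0$ contradicts $\Delta(\bv)>\delta$. So $\bc_1$ is imaginary. By the dual argument, so is $\bc_\ell$.

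Specialize the filtration of $\cV$ to $\cS'$, and saturate its steps in $\cS^{\oplus k}$. By semistability, saturation does not change their first Chern classes. We obtain $\mu_H$-semistable factors of characters $\bc_j+N_j\bp$, with $\sum N_j=N$. Apply Lemma \ref{lem-negative} to the $\mu_H$-stable pieces of the first and last factors of $\cV$. This gives
$$0\geq\chi(\bc_1,\bc_j+N_j\bp)=N_j\,r(\bc_1)\quad(j>1),\qquad 0\geq\chi(\bc_1+N_1\bp,\bc_\ell)=N_1\,r(\bc_\ell).$$
So $N\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-delta}]
Part (3) is contained in Theorem \ref{thm-formula}. We have $2q^2P(\nu)\in\ZZ$. So by Proposition \ref{prop-threshold} and \eqref{eq-terms}, the denominator of $\delta_H(\nu)$ is at most $B=2q^2\cdot qC=2q^4(F\cdot H)$. This proves (1).

The bounds above also show that $\delta_H(\nu)$ has polynomial size. For a rational $\Delta>\frac12$, Theorem \ref{thm-main} decides in polynomial time whether an integral character with invariants $\nu,\Delta$ is $\mu_H$-stable. If it is, then $\Delta\geq\delta_H(\nu)$. If it is not, then $\Delta\leq\delta_H(\nu)$ by (3).

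By doubling and bisection, polynomially many such tests place $\delta_H(\nu)$ in an interval of length less than $1/(2B^2)$. This interval contains only one fraction with denominator at most $B$, and the continued fraction expansion of an endpoint finds it. This proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bousseau} P. Bousseau, \emph{Scattering diagrams, stability conditions, and coherent sheaves on $\PP^2$}, arXiv:1909.02985.

\bibitem{CH} I. Coskun and J. Huizenga, \emph{Existence of semistable sheaves on Hirzebruch surfaces}, Adv. Math. \textbf{381} (2021), 107636; arXiv:1907.06739.

\bibitem{DW} H. Derksen and J. Weyman, \emph{On the canonical decomposition of quiver representations}, Compositio Math. \textbf{133} (2002), 245--265.

\bibitem{DLP} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 193--243.

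\bibitem{HiL} A. Hirschowitz and Y. Laszlo, \emph{Fibr\'es g\'en\'eriques sur le plan projectif}, Math. Ann. \textbf{297} (1993), 85--102.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{Kac} V. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem{LPR} B. Le Floch, B. Pioline and R. Raj, \emph{BPS dendroscopy on local $\PP^1\times\PP^1$}, arXiv:2412.07680.

\bibitem{LZ} D. Levine and S. Zhang, \emph{Brill-Noether and existence of semistable sheaves for del Pezzo surfaces}, arXiv:1910.14060.

\bibitem{Manschot} J. Manschot, \emph{The Betti numbers of the moduli space of stable sheaves of rank 3 on $\PP^2$}, arXiv:1009.1775.

\bibitem{MW} K. Matsuki and R. Wentworth, \emph{Mumford-Thaddeus principle on the moduli space of vector bundles on an algebraic surface}, Internat. J. Math. \textbf{8} (1997), 97--148.

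\bibitem{Mozgovoy} S. Mozgovoy, \emph{Invariants of moduli spaces of stable sheaves on ruled surfaces}, arXiv:1302.4134.

\bibitem{Mukai} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 341--413.

\bibitem{NY} H. Nakajima and K. Yoshioka, \emph{Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula}, J. Algebraic Geom. \textbf{20} (2011), 47--100.

\bibitem{OGrady} K. O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. \textbf{123} (1996), 141--207.

\bibitem{Rudakov} A. Rudakov, \emph{A description of Chern classes of semistable sheaves on a quadric surface}, J. Reine Angew. Math. \textbf{453} (1994), 113--135.

\bibitem{Thurston} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no. 339, 99--130.

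\bibitem{Walter} C. Walter, \emph{Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces}, in: Algebraic geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998, 201--211.

\bibitem{Walter2} C. Walter, \emph{Components of the stack of torsion-free sheaves of rank 2 on ruled surfaces}, arXiv:alg-geom/9312011.

\bibitem{Yoshioka} K. Yoshioka, \emph{Chamber structure of polarizations and the moduli of stable sheaves on a ruled surface}, Internat. J. Math. \textbf{7} (1996), 411--431.

\bibitem{Zhao} J. Zhao, \emph{Moduli spaces of sheaves on general blow-ups of $\PP^2$}, arXiv:2208.03619.

\end{thebibliography}

\end{document}
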